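# Multiplicity-free restrictions for simple algebraic groups of all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple complex algebraic group and $H$ any proper connected reductive subgroup. We prove that an irreducible $G$-module that is multiplicity-free for $H$ has highest weight supported on at most two fundamental weights, apart from an explicit list of cases with $G=SL_n$ or $Spin_n$. We also classify all multiplicity-free restrictions from a classical group to a simple subgroup, of any type, that is irreducible on the natural module, outside an explicit finite set of pairs. Both results were previously known for irreducible subgroups of type $A$.

## 1. Introduction

All groups are over $\mathbb C$. A module is *multiplicity-free* (MF) if no irreducible constituent is repeated. Liebeck, Seitz and Testerman [LST1] posed the problem of classifying the triples $(G,H,V)$ in which $H$ is a proper connected reductive subgroup of $G$, and $V$ is an irreducible $G$-module that is MF for $H$. The best results known to me are these.

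- Krämer [Kr] found the pairs for which every $V$ is MF.
- Stembridge [St] solved the problem for tensor products and for Levi subgroups.
- For classical $G$, Avdeev and Petukhov [AP1, AP2] classified the $H$-spherical flag varieties. By [VK], these give the highest weights all of whose multiples are MF.
- Liebeck, Seitz and Testerman [LST0, LST1, LST2] solved the problem when $H$ has type $A$ and is irreducible on the natural module of a classical group $G$. Bessenrodt, Bowman and Paget [BBP] classified the MF plethysms of Schur functions.

The main structural conclusion of [LST1], read off from its tables, is that the highest weights of $V$ and of the embedding have support of size at most two, with two exceptions.

Let $G$ be simple and simply connected, with fundamental weights $\lambda_i$ (Bourbaki numbering) and irreducible modules $V(\lambda)$. For $G$-modules, "MF" always refers to the restriction to $H$. The *support* of $\sum c_i\lambda_i$ is $\{i:c_i\neq0\}$. A weight of $SL_n$ with support $i_1<\dots<i_s$ has *blocks* of sizes $i_1,\ i_2-i_1,\dots,\ n-i_s$.

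The first theorem has no hypothesis on the type, rank or embedding of $H$.

**Theorem A.** *Let $H$ be a proper connected reductive subgroup of $G$, and let $\lambda$ have support of size at least three. Then $V(\lambda)$ is MF if and only if, up to automorphisms of $G$, one of the following holds.*

1. *$(G,H)=(Spin_n,Spin_{n-1})$ or $(SL_n,GL_{n-1})$; or $(G,H)=(SL_n,SL_{n-1})$ and $\lambda$ is not regular.*
2. *$(G,H)=(SL_n,Sp_n)$, and $\lambda$ has four blocks, at least three of size $1$.*
3. *$(G,H)=(SL_n,SO_n)$, $\lambda=\lambda_i+\lambda_j+\lambda_k$, and $n$ is odd or some block has size at least $n/2$.*

**Theorem B.** *Let $G=SL_n$ and $\lambda\ne0$.*

1. *For $H=Sp_n$ with $n\ge4$, $V(\lambda)$ is MF if and only if $\lambda$ has two blocks, or three blocks with at least one of size $1$, or four blocks with at least three of size $1$.*
2. *For $H=SO_n$ with $n\ge3$, $V(\lambda)$ is MF if and only if $\lambda=c\lambda_i+\lambda_j$ (with $c\geq 0$, possibly $i=j$) or $\lambda$ is as in Theorem A(3).*

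Now let $H$ be simple of rank $r$, with fundamental weights $\omega_t$. Let $W=V_H(\delta)$, where $\delta=\sum d_t\omega_t\neq0$. Let $G$ be $SL(W)$, $Sp(W)$ or $Spin(W)$, containing the image of $H$ properly. Call a node $t$ *special* if it is $1$ or $r$ in types $B_r,C_r$; $1$, $r-1$ or $r$ in type $D_r$; $1$ or $6$ in $E_6$; or $7$ in $E_7$.

**Theorem C.** *Suppose $H$ is not of type $A$, and that $r\ge20$ or some $d_t\ge8$. A nontrivial irreducible $G$-module $V\ne W,W^*$ is MF if and only if, up to duality, one of the following holds.*

1. *$W$ is the natural module of a classical group $H$, and $V$ is as in Theorem B.*
2. *$V$ is the nontrivial $G$-constituent of $M$, where $M=S^2W$, $\Lambda^2W$ or (for $G=SL(W)$) $W\otimes W^*$, and one of the following holds.*
   - *(a) $\delta=c\omega_t$ with $t$ special, or $\delta$ is fundamental in type $B$ or $C$.*
   - *(b) $H$ has type $D_r$ and $W=\Lambda^p\mathbb C^{2r}$ with $2\le p<r$. For $M=S^2W$ (resp. $\Lambda^2W$), there is no even (resp. odd) integer $s$ with $r-p\le s\le r/2-1$. For $M=W\otimes W^*$, we have $2p\le r$.*
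   - *(c) $H$ is classical, $\delta=2\omega_2$ and $M=\Lambda^2W$.*
3. *$H$ is classical and $\delta=2\omega_1$ or $\omega_2$. Either $V=\Lambda^3W$ or $\Lambda^4W$, or $G=Spin(W)$ and $V=V(3\lambda_1)$.*

**Theorem D.** *Let $H$ be simple of any type and rank, and let $W,G$ be as above. If some nontrivial irreducible $G$-module other than $W,W^*$ is MF, then $\delta$ has support of size at most two.*

Theorems A and D extend both support bounds of [LST1] to all types. Together with [LST1, LST2], Theorem C completes the classification for simple irreducible subgroups of classical groups, except for finitely many pairs, all with $r\le19$ and all $d_t\le7$. I do not determine the sporadic examples for those pairs. Nor do I classify the weights of support at most two for general non-simple or reducible $H$.

The core of Theorem A is a uniform argument. Multiplicity-freeness forces the Cartan 3-form of each simple ideal of $\mathfrak h$ to vanish on every Cartan subalgebra of $\mathfrak g$. This in turn forces that ideal to be the derived algebra of a symmetric subalgebra.

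Besides classical facts, I use the following published results.

- **(S1)** [St] If $\lambda$ has support of size at least three and $V(\lambda)$ is MF for a proper Levi subgroup $L$, then $(G,L)=(SL_n,GL_{n-1})$.
- **(S2)** [Li, St] Outside type $A$, $V_H(c\omega_t)^{\otimes2}$ is MF for all $c$ if $t$ is special, and is not MF for $c=2$ otherwise. In types $B$ and $C$ it is MF for $c=1$ and all $t$.
- **(L)** [LST1, Corollaries 2 and 3] Let $H$ have type $A$, let $G=SL(W)$, and let $V\neq\mathbb C,W,W^*$ be MF. Then $\delta$ has support of size at most two. If some $d_t\ge8$, then $V$ or $V^*$ lies in $W\otimes W$ or $W\otimes W^*$.
- **(P)** [BBP, Theorem 1.1] The plethysm $s_{(2,2)}\circ s_\mu$ is not MF if $|\mu|\ge3$.

## 2. Four lemmas

Write $S_\gamma$ for Schur functors. The *squares* of $W$ are $S^2W$ and $\Lambda^2W$. The first two lemmas are standard; compare [VK, St, Br] and [LST1, Chapter 3].

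**Lemma 2.1.**

*(a) If $V(\lambda+\mu)$ is MF, so is $V(\lambda)$.*

*(b) Let $\lambda,\mu$ have disjoint supports. Suppose $V(\lambda)$ has $H$-highest weights $\nu\ne\nu'$, and $V(\mu)$ has $H$-highest weights $\xi,\xi'$ with $\nu+\xi=\nu'+\xi'$. Then $V(\lambda+\mu)$ is not MF. In particular this applies if the two modules share two constituents.*

*(c) If $V_H(\mu)$ is repeated in $S_\gamma V_H(\delta)$, then $V_H(\mu+|\gamma|\delta')$ is repeated in $S_\gamma V_H(\delta+\delta')$. If one square of $V_H(\delta)$ is not MF and $\delta'\ne0$, then neither square of $V_H(\delta+\delta')$ is MF.*

*Proof.* The ring $R=\bigoplus V(\lambda)$, with the Cartan product, is a unique factorization domain. For (a), multiply by an $H$-highest vector of $V(\mu)$. In (b), let $f,f',g,g'$ be the highest vectors. The degrees show that $f,f'$ are coprime to $g,g'$, so $fg$ and $f'g'$ are independent.

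For (c), work in a tensor power of the corresponding ring for $H$, which is a domain. Multiply by $v_{\delta'}^{\otimes|\gamma|}$, or by a highest vector of $\Lambda^2V_H(\delta')$. ∎

**Lemma 2.2.** *Let $\tau$ be a cocharacter of $H$. If $V$ is MF, then its top $\tau$-weight space is MF for the centralizer $L$ of $\tau$ in $H$.*

*Proof.* The $L$-highest vectors of that space are $H$-highest. ∎

Every $H$-module has a real form with a positive definite *contravariant* inner product. This means that transposition induces the Chevalley anti-automorphism of $H$. Such inner products pass to duals and tensor products, and distinct isotypic components are orthogonal. The next lemma is a form of Gelfand's trick; for (b), compare [CZ].

**Lemma 2.3.**

*(a) $X$ is MF if and only if every element of $\mathrm{End}_H X$ is symmetric.*

*(b) $X\otimes Y$ is MF if and only if $X\otimes Y^*$ is.*

*(c) Let $H\subset GL_n$, and let $V$ be an irreducible $GL_n$-module. If $\mathrm{End}\,V$ has a $GL_n$-constituent $M\not\cong M^*$ with $M^H\ne0$, then $V$ is not MF.*

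*Proof.* (a) If $X$ is MF, then $\mathrm{End}_HX$ is spanned by orthogonal projections. Conversely, an algebra of symmetric operators is commutative.

(b) The natural $H$-isomorphism $\mathrm{End}\,X\otimes\mathrm{End}\,Y\cong\mathrm{End}\,X\otimes\mathrm{End}\,Y^*$ commutes with transposition.

(c) Transposition exchanges the isotypic components of $M$ and $M^*$, so the invariant is not symmetric. ∎

The following is an analogue for connected groups of the Livingstone–Wagner theorem on permutation groups.

**Lemma 2.4.** *Let $G=SL(W)$ and $\ell=\dim W$, or let $G=Sp(W)$ and $\ell=\frac12\dim W$ with $H$ irreducible on $W$. If $j\le i\le\ell-j$ and $V(\lambda_i)$ is MF, then $V(\lambda_j)$ is MF.*

*Proof.* The group $G$ is stable under transposition. In the symplectic case this holds because the $H$-invariant form is unique up to a scalar. Let $P$ be the orthogonal projection of $V(\lambda_j)\otimes\Lambda^{i-j}W$ onto $V(\lambda_i)$. The map $\Phi(A)=P(A\otimes1)P$ commutes with $G$ and with transposition. By Lemma 2.3(a), it suffices to show that $\Phi$ is injective.

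Take real orthonormal vectors $u_1,\dots,u_\ell$ spanning $W$, or a Lagrangian subspace, and form their wedges $u_I$. For $|J|=i$, the number $\langle u_J,\Phi(A)u_J\rangle$ is a fixed nonzero multiple of $\sum_{I\subset J,\,|I|=j}\langle u_I,Au_I\rangle$. The inclusion matrix of $j$-sets in $i$-sets has rank $\binom\ell j$ [Ka]. Thus $\Phi(A)=0$ implies $\langle u_I,gAg^{-1}u_I\rangle=0$ for all $g\in G$. The functional $A\mapsto\langle u_I,Au_I\rangle$ is a highest vector tensored with a lowest vector, so it generates $(\mathrm{End}\,V(\lambda_j))^*$. Hence $A=0$. ∎

## 3. Proof of Theorem B

Write weights of $GL_n$ as lists of entries. By [KT], $V(\gamma)\subset\mathrm{End}\,V(\lambda)$ if and only if $\gamma$ is the spectrum of a difference of two Hermitian matrices with spectrum $\lambda$. We may therefore split the entries of $\lambda$ into sublists, choose a $\gamma$ for each (possibly zero), and take the union.

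**The case $H=Sp_n$.** Let $n_t$ be the block sizes. Suppose $\sum_t\min(n_t,2)\ge6$. Then the entries of $\lambda$ contain two disjoint triples, each of the form $x>y>z$. Each triple gives $(2,-1,-1)$, so we obtain
$$\gamma=(2,2,0,\dots,0,-1,-1,-1,-1).$$
Its entries are paired, so $V(\gamma)^H\ne0$, and Lemma 2.3(c) applies.

Since $n$ is even, the remaining block sizes are those listed. For these the flag variety is $Sp_n$-spherical ([HNOO]; [AP1, Table 1, rows 2, 17, 18]). Hence $V(\lambda)$ is MF by [VK].

**The case $H=SO_n$: necessity.** If $\lambda$ has neither of the forms $c\lambda_i+\lambda_j$ and $\lambda_i+\lambda_j+\lambda_k$, Lemma 2.1(a) lets us assume that its coefficients are at most $2$ and sum to $4$. Its entries then contain $(4,2,0)$ or $(4,3,1,0)$.

The first gives $(4,-2,-2)$. The second gives $(4,0,-2,-2)$, because $s_{6532/431}=(s_{31}+s_{22})^2$ contains $s_{62}$. So we obtain $\gamma=(4,0,\dots,0,-2,-2)$. Its entries are even, so $V(\gamma)^H\ne0$, and Lemma 2.3(c) applies.

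**The weights $c\lambda_i+\lambda_j$.** The argument is in the spirit of [Kob]. Up to duality, $V(\lambda)$ is the space of sections of a bundle on the Grassmannian of $i$-planes $F$, with $i\le n/2$. The fibre is a character times an exterior power of $F$ or $\mathbb C^n/F$.

In a hyperbolic basis, the plane $F=\langle u_t+u_{-t}:t\le i\rangle$ has an open orbit under a Borel subgroup of $H$. Its stabilizer contains $\{\pm1\}^i$ times a Borel subgroup of $SO_{n-2i}$. If $\chi_t$ are the coordinate characters of $\{\pm1\}^i$, then $F=\bigoplus\chi_t$ and $\mathbb C^n/F=\bigoplus\chi_t\oplus\mathbb C^{n-2i}$. So each $\{\pm1\}^i$-eigenspace of the fibre is some $\Lambda^q\mathbb C^{n-2i}$, which is MF for $SO_{n-2i}$. An $H$-highest section is determined by its value at $F$. Hence $V(\lambda)$ is MF.

**The weights $\lambda_i+\lambda_j+\lambda_k$ with $i<j<k$.** Use skew Howe duality [Ho] on $\Lambda(\mathbb C^n\otimes\mathbb C^3)$. The $O_n$-constituents correspond to the dominant weights $\nu\in(n/2+\mathbb Z)^3$ of $\mathfrak{so}_6$ with $\nu_1\le n/2$. Twisting by $\det$ negates $\nu_3$. The multiplicity in $V(\lambda)$ equals the multiplicity in $V_{\mathfrak{so}_6}(\nu)$ of the $\mathfrak{gl}_3$-module with highest weight $(n/2-i,n/2-j,n/2-k)$.

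Since $(\mathfrak{so}_6,\mathfrak{gl}_3)\cong(\mathfrak{sl}_4,\mathfrak{gl}_3)$, this multiplicity is at most one. This settles odd $n$, where $O_n=SO_n\times\{\pm1\}$.

For even $n$, a repetition occurs exactly when some $\nu$ with $\nu_3\ne0$ occurs together with its twist. In $\mathfrak{sl}_4$-coordinates, $\nu$ becomes $z_1\ge\dots\ge z_4$, with
$$\textstyle\sum z_a=0,\qquad\nu_1=z_1+z_2,\qquad\nu_3=-(z_2+z_3).$$
The twist is $(-z_4,-z_3,-z_2,-z_1)$. The $\mathfrak{gl}_3$-weight becomes $y\in(\frac12\mathbb Z)^3$, with
$$y_1-y_2=j-i,\quad y_2-y_3=k-j,\quad y_1+y_2=k-\tfrac n2,\quad y_2+y_3=i-\tfrac n2 .$$

Let $M$ and $m$ be the larger and smaller of $y_1,-y_3$. Both $z$ and its twist interlace $y$ exactly when $z_1,-z_4\ge M$ and $z_2,-z_3\in[\,|y_2|,m]$, with all these numbers congruent modulo $\mathbb Z$. If also $\nu_3\ne0$, then $m\ge|y_2|+1$ and $\nu_1\ge M+|y_2|+1$. When the first inequality holds, $z=(M,|y_2|+1,-|y_2|,-M-1)$ attains the second.

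Now $m>|y_2|$ means $i<n/2<k$, and $M+|y_2|=\max(j-i,\,k-j,\,k-\frac n2,\,\frac n2-i)$. So a repetition occurs exactly when all four blocks are smaller than $n/2$. ∎

## 4. Proof of Theorem A

Identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form. Let $\mathfrak s$ be a simple ideal of $\mathfrak h$, let $\pi:\mathfrak g\to\mathfrak s$ be the orthogonal projection, and put
$$\varphi(x,y,z)=(\pi x,[\pi y,\pi z]).$$
This is an $H$-invariant 3-form on $\mathfrak g$.

**Proposition 4.1.** *If $\lambda$ has support of size at least three and $V(\lambda)$ is MF, then $\varphi$ vanishes on every Cartan subalgebra of $\mathfrak g$.*

*Proof.* We may assume $\lambda=\lambda_i+\lambda_j+\lambda_k$. Put $V=V(\lambda)$. Choose maximal tori $T_H\subset T$, and let $p_\mu\in\mathrm{End}\,V$ be the projections onto the $T$-weight spaces.

Since $V$ is a summand of $V(\lambda_i)\otimes V(\lambda_j)\otimes V(\lambda_k)$, we can embed $\mathrm{End}\,V$ in the tensor product of the three endomorphism algebras. Apply to each factor the map to $\mathfrak g$ dual to the representation, and take the wedge product. This gives a $G$-map
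$$F:\mathrm{End}\,V\to\Lambda^3\mathfrak g,\qquad F(p_\lambda)=\lambda_i\wedge\lambda_j\wedge\lambda_k\in\Lambda^3\mathfrak t .$$

*We claim that $c_\mu:=F(p_\mu)$ lies in $\Lambda^3\mathfrak t$ for every $\mu$.* We use a vector-valued form of Freudenthal's recursion. Fix $\alpha>0$ and root vectors $e=e_\alpha$, $f=f_\alpha$ with $(e,f)=1$. Put $a_\mu=F(fep_\mu)$ and $b_\mu=F(ep_\mu)$. Applying $F$ to $[e,p_{\mu+\alpha}]$ and $[f,ep_\mu]$ gives
$$e\cdot c_{\mu+\alpha}=b_{\mu+\alpha}-b_\mu,\qquad f\cdot b_\mu=a_\mu-a_{\mu+\alpha}-(\mu+\alpha,\alpha)c_{\mu+\alpha}.$$
Solve for $a_\mu$, and use that the Casimir element is a scalar on $V$. This yields
$$\big(|\lambda+\rho|^2-|\mu+\rho|^2\big)c_\mu=2\sum_{\alpha>0}\sum_{m\ge1}\big((\mu+m\alpha,\alpha)-m f_\alpha e_\alpha\big)\,c_{\mu+m\alpha}.$$
The operator $f_\alpha e_\alpha$ preserves $\Lambda^3\mathfrak t$, since it is zero on $\Lambda^3(\ker\alpha)$ and a scalar on $\alpha\wedge\Lambda^2(\ker\alpha)$. The coefficient on the left is positive for all weights $\mu\ne\lambda$. The claim follows by downward induction.

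The space $\pi(\mathfrak t)$ is fixed by $T_H$, so it is abelian and $\varphi$ vanishes on $\Lambda^3\mathfrak t$. Write the $H$-invariant functional $\varphi\circ F$ as $A\mapsto\mathrm{tr}(ZA)$, with $Z\in\mathrm{End}_HV$. By the claim, $\mathrm{tr}(Zt)=0$ for all $t\in T_H$.

Since $V$ is MF, $Z$ is a scalar on each constituent, and the characters of the constituents are linearly independent. Hence $Z=0$, and $\varphi$ vanishes on the $G$-module $F(\mathrm{End}\,V)$. This module meets $\Lambda^3\mathfrak t$ nontrivially. By a theorem of Steinberg, $\Lambda^3\mathfrak t$ is irreducible for the Weyl group. So the module contains $\Lambda^3\mathfrak t$ and all its conjugates. ∎

**Proposition 4.2.** *Let $\mathfrak g$ be simple of rank at least three, and let $\mathfrak s$ be a proper simple subalgebra with centralizer $\mathfrak c$. If $\varphi$ vanishes on every Cartan subalgebra, then $\mathfrak c$ is abelian and $\mathfrak s\oplus\mathfrak c$ is a symmetric subalgebra.*

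*Proof.* *Step 1: $\varphi$ vanishes on all commuting triples.* Let $C\subset\Lambda^3\mathfrak g$ be the span of wedges of commuting triples. By Kostant [Ko, Theorem 0.5 and (0.15)], $C$ is generated by the lines $\Lambda^3\mathfrak a$, where $\mathfrak a$ is a three-dimensional abelian ideal of a Borel subalgebra. Moreover $\Lambda^3\mathfrak g=C\oplus(\mathfrak g\wedge d\mathfrak g)$.

Let $N$ be the $G$-span of $\Lambda^3\mathfrak t$. Suppose $e_1,e_2,e_3$ are commuting root vectors with linearly independent roots, and choose $h_1,h_2,h_3\in\mathfrak t$ dual to these roots. Then $\exp(u\,\mathrm{ad}(e_1+e_2+e_3))h_a=h_a-ue_a$. Taking the coefficient of $u^3$ shows that $e_1\wedge e_2\wedge e_3\in N$.

Let $\theta$ be the highest root. The roots of $\mathfrak a$ are $\theta$, $\theta-\alpha$, and either $\theta-\alpha'$ or $\theta-\alpha-\alpha'$, with $\alpha,\alpha'$ simple. They are independent unless the third is $\theta-2\alpha$. This happens only in type $C$, where $\mathfrak g=S^2\mathbb C^n$ and $\mathfrak a=\langle u_1^2,u_1u_2,u_2^2\rangle$. There $u_1^2\wedge u_2^2\wedge u_3^2\in N$ for all independent $u_1,u_2,u_3$ in a Lagrangian subspace, and we let $u_3$ tend to $u_1+u_2$. Thus $N=C$.

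*Step 2: a formula for $\varphi$.* The annihilator of $C$ is $\mathfrak g\wedge d\mathfrak g$. So for some $A\in\mathrm{End}\,\mathfrak g$,
$$\varphi(x,y,z)=\varphi_A(x,y,z):=(Ax,[y,z])+(Ay,[z,x])+(Az,[x,y]).\tag{1}$$
Pass to compatible compact real forms, and take $A$ real.

We may take $A$ symmetric. Indeed, view $\psi(x,\cdot,\cdot)$ as an operator $\psi_x$. A 3-form $\psi$ is orthogonal to all $\varphi_{A'}$ with $A'$ skew exactly when $\mathrm{tr}(\psi_x\,\mathrm{ad}\,y)$ is symmetric in $x,y$. This holds for $\varphi$, where $\psi_x=\mathrm{ad}(\pi x)\pi$. It also holds for $\varphi_A$ with $A$ symmetric, where $\psi_x=\mathrm{ad}(Ax)+A\,\mathrm{ad}\,x+(\mathrm{ad}\,x)A$. So the contribution of the skew part of $A$ to (1) is orthogonal to itself, and vanishes.

By averaging, we may also assume that $A$ commutes with $\mathrm{ad}\,\mathfrak s$. Put $B=\pi-2A$. Then (1) gives
$$\mathrm{ad}(Ax)=(\mathrm{ad}\,x)B\qquad(x\in\mathfrak s).\tag{2}$$

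*Step 3: $B$ is a scalar on $[\mathfrak s,\mathfrak g]$.* Consider the polynomials $Q$ in $B$ for which $(\mathrm{ad}\,\mathfrak s)Q\subset\mathrm{ad}\,\mathfrak g$. They include $1$ and $B$. They form an algebra, because $\mathfrak s$ is perfect and
$$[(\mathrm{ad}\,x)Q,(\mathrm{ad}\,y)Q']=(\mathrm{ad}[x,y])QQ'.$$

Let $P$ be a spectral projection of $B$, and let $0\neq x\in\mathfrak s$. Then $(\mathrm{ad}\,x)P=\mathrm{ad}\,y$ and $(\mathrm{ad}\,x)(1-P)=\mathrm{ad}\,y'$ for some $y,y'$. These elements commute, so they lie in a Cartan subalgebra. Since $\mathrm{ad}\,y\,\mathrm{ad}\,y'=0$, every root vanishes on $y$ or on $y'$.

If $y\ne0$, the roots not vanishing on $y$ span a nonzero Weyl-stable space, hence everything, and so $y'=0$. Thus $B$ is a scalar on $[x,\mathfrak g]$. As $\mathfrak s$ is simple and commutes with $B$, this scalar $b$ does not depend on $x$.

*Step 4.* Write $\mathfrak g=\mathfrak s\oplus\mathfrak c\oplus\mathfrak m$ orthogonally, so that $[\mathfrak s,\mathfrak g]=\mathfrak s\oplus\mathfrak m$ and $\mathfrak m\ne0$. By (2), $A=b$ on $\mathfrak s$. Hence $b=1-2b$, so $b=\frac13$ and $A=-\frac16$ on $\mathfrak m$.

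Applying (1) to three elements of $\mathfrak m$ gives $[\mathfrak m,\mathfrak m]\perp\mathfrak m$. So $\mathfrak s\oplus\mathfrak c$ is symmetric, and it equals $[\mathfrak m,\mathfrak m]$ because $\mathfrak g$ is simple. Applying (1) to $\mathfrak c\times\mathfrak m\times\mathfrak m$ gives $A=\frac13$ on $\mathfrak c$. Finally, applying (1) to three elements of $\mathfrak c$ shows that $\mathfrak c$ is abelian. ∎

**Completion of the proof of Theorem A.** By (S1), $H$ is not a torus, so both propositions apply and $\mathfrak s\subset\mathfrak h\subset\mathfrak s\oplus\mathfrak c$.

If $\mathfrak c\ne0$, the symmetric subalgebra is a Levi subalgebra. By (S1), $H$ is then $GL_{n-1}$ or $SL_{n-1}$ in $SL_n$. The interlacing rule gives the stated answer, since two weights interlacing $\lambda$ can differ by a nonzero multiple of $(1,\dots,1)$ exactly when $\lambda$ is regular.

If $\mathfrak c=0$, then $H$ is a simple symmetric subgroup. The pair $(Spin_n,Spin_{n-1})$ is always MF, and Theorem B covers $SO_n$ and $Sp_n$ in $SL_n$. Cartan's list leaves five pairs. We exclude each, for $\lambda=\lambda_i+\lambda_j+\lambda_k$. The branching rules used below are standard [MP].

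**The pairs $(E_7,A_7)$ and $(E_8,D_8)$.** Here the roots of $H$ are those of even height. By Weyl's formula,
$$\mathrm{ch}\,V(\lambda)\prod_{\beta>0\text{ even}}(1-e^{-\beta})=\frac{\sum_w\mathrm{sgn}(w)\,e^{w(\lambda+\rho)-\rho}}{\prod_{\beta>0\text{ odd}}(1-e^{-\beta})}.$$
If $V(\lambda)$ is MF, every coefficient on the left is $0$ or $\pm1$.

Call $i,j,k$ *marked*, and let $I$ be the smallest connected subdiagram containing them. It has a marked centre and two arms, or an unmarked centre and three arms. Each arm ends in a marked node. On the right, the coefficient at $\lambda-\sum_{t\in I}\alpha_t$ is $\sum(-1)^{|J|}$. The sum runs over all ways to choose a set $J\subset I$ of pairwise non-adjacent unmarked nodes and to partition $I\setminus J$ into connected sets of odd size.

Let $a_p$ be the same sum for a path of $p$ nodes of which only the last is marked. Let $b_p$ be the part of it in which the first node is not in $J$. Then
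$$a_0=a_1=1,\qquad b_p=\sum_{t\text{ odd}}a_{p-t},\qquad a_p=b_p-b_{p-1}\quad(p\ge2).$$
Hence $b_p=1$ for $p\geq1$, and $a_p=0$ for $p\ge2$. So a connected set containing the centre contributes only if it omits at most one node of each arm, and half of these choices have odd size. The coefficient is $2$ for two arms and $4-1=3$ for three. Thus $V(\lambda)$ is not MF.

**The pair $(F_4,B_4)$.** Writing modules by their dimensions, $V(\lambda_1),\dots,V(\lambda_4)$ restrict to
$$16+36,\qquad36+84+128+432+594,\qquad9+16+36+84+128,\qquad1+9+16.$$
Here $432$ is the Cartan product of $36$ and $16$. Lemma 2.1(b) excludes $\{2,4\}$ and every pair of nodes containing $3$. So it excludes every triple.

**The pair $(E_6,F_4)$.** The module $V(\lambda_4)$ contains $273$ twice. Nodes $1,6$ share the constituents $1,26$, and nodes $2,3,5$ share $26,52$. Again every triple is excluded.

**The pair $(E_6,C_4)$.** Write $Sp_8$-modules as partitions, and let $a\in\{1,6\}$.

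| Weight | Restriction |
|---|---|
| $\lambda_a$ | $[11]$ |
| $\lambda_2$ | $[2]+[1111]$ |
| $\lambda_3,\ \lambda_5$ | $[2]+[211]$ |
| $\lambda_4$ | $[2]+[211]+[31]+[222]+[3111]$ |
| $\lambda_1+\lambda_6$ | $[11]+[22]+[211]$ |
| $\lambda_a+\lambda_2$ | $[11]+[211]+[31]+[2211]$ |

The module $V(\lambda_4)$ shares two constituents with each of $V(\lambda_3)$, $V(\lambda_5)$ and $V(\lambda_a+\lambda_2)$. For $\lambda_1+\lambda_6$ and $\lambda_4$ we have the equality of weights $(2,2)+(2)=(1,1)+(3,1)$. So Lemma 2.1(b) excludes all triples containing $4$. It also excludes $\{3,5\}$.

Let $c\in\{2,3,5\}$. Then $V(\lambda_a+\lambda_c)$ has an $H$-highest vector $f_{ac}$ of weight $(2,1,1)$. For $c=3,5$ this holds because $[211]$ occurs three times in $V(\lambda_a)\otimes V(\lambda_c)$, but only twice in the other $E_6$-summands, which are $2925+650+78$ or $1728+351+27$. The element $f_{ac}$ is irreducible in the ring $R$ of Lemma 2.1, since $(2,1,1)-(1,1)$ is not dominant.

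Let $v_a\in V(\lambda_a)$ and $v_c\in V(\lambda_c)$ be $H$-highest vectors of weights $(1,1)$ and $(2)$. By unique factorization, $f_{1c}v_6$ and $f_{6c}v_1$ are independent vectors of the same weight. So are $f_{ac}v_{c'}$ and $f_{ac'}v_c$ for $c\neq c'$. This excludes the remaining triples. ∎

## 5. Squares

From now on $H$ is simple and $W=V_H(\delta)$. Let $U$ denote the natural module of an orthogonal or symplectic $H$, with basis $u_{\pm a}$ of weights $\pm\varepsilon_a$ (and $u_0$ in type $B$). Write $(\mu)=S_\mu U$, and write $[\mu]$ for its traceless part. We use Weyl's decomposition of tensors into traceless parts, in the following form.

**(T)** *Let $W=[\delta]$ and $k|\delta|<r$. Then $W^{\otimes k}$ is the direct sum, over all patterns of contractions between distinct factors, of the traceless part of what remains. What remains is a polynomial $GL(U)$-module, and each of its constituents $(\mu)$ contributes one $[\mu]$. The group $S_k$ permutes the patterns.*

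We also use the following consequence of [PRV]. Let $w_0$ be a representative of the longest Weyl element, and write $-w_0\delta=\sum d_t^*\omega_t$. For an $H$-module $M$, evaluation at $v_\delta\otimes w_0v_\delta$ gives
$$\mathrm{Hom}_H(W\otimes W,M)\cong\{v\in M_{\delta+w_0\delta}: e_t^{\,d_t^*+1}v=0\text{ for all }t\}.\tag{3}$$
Exchanging the two factors corresponds to applying $w_0$ to $v$, up to a scalar independent of $M$. So the $w_0$-eigenvalue of $v$ determines which square the map factors through.

**Proposition 5.1.** *Suppose $H$ is not of type $A$.*

*(i) If $i\ne j$ and $\delta-\omega_i-\omega_j$ is dominant and nonzero, then neither square of $W$ is MF.*

*(ii) If $r\ge20$ or some $d_t\ge8$, then $S^2W$, $\Lambda^2W$ and $W\otimes W^*$ are MF exactly as stated in Theorem C(2).*

*Proof.* By Lemma 2.3(b), we may replace $W\otimes W^*$ by $W\otimes W$.

*Step 1: $W=\Lambda^pU$ in type $D_r$, with $p<r$.* Under $O_{2r}$, the module $W\otimes W$ is the sum of the modules with two columns of lengths $a\ge b\geq0$, where $a-b=2s$ is even and $a+b\le2p$. Each occurs once, in the square of sign $(-1)^s$.

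On $SO_{2r}$ the only coincidences are between columns $(a,b)$ and $(2r-a,b)$ with $a<r$. Both occur exactly when $s\ge r-p$. They lie in the same square exactly when $a\equiv r\pmod 2$. Since $a\ge2s$, this gives Theorem C(2b).

*Step 2: for $\delta=\omega_i+\omega_j$ with $i<j$, at least one square is not MF, and for $r\ge20$ neither is.* In type $D$, Step 1 handles $\{r-1,r\}$, so we may assume $i\le r-2$ and $j\ne r-1$.

All vectors below are killed by $e_t$ when $d_t^*=0$. Unless stated otherwise, the conditions $e_t^2v=0$ hold because the resulting weight does not occur in $M$.

If $w_0$ negates $\omega_i$ and $\omega_j$, take these two vectors in $M=\mathfrak h$. They have eigenvalue $-1$, so one square is not MF. For classical $H$ we add the following.

- *The case $j<r$.* Let $M$ be the space of traceless self-adjoint operators on $U$. Take the traceless parts of the projections onto $\langle u_{\pm a}:a\le i\rangle$ and $\langle u_{\pm a}:a\le j\rangle$. They have eigenvalue $+1$.

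- *The case $j=r$ in types $B,D$.* Put $\kappa_1=\sum_{a\le i}u_a\wedge u_{-a}$ and $\kappa_2=\sum_{a>i}u_a\wedge u_{-a}$. Put $z=u_r$ in type $D_r$ with $r$ odd, and $z=1$ otherwise. In $\Lambda U$, the vectors $z\kappa_1,z\kappa_2$ are independent and have the same eigenvalue. The vectors $z\kappa_1^2,\ z\kappa_1\kappa_2,\ z\kappa_2^2$ have the opposite eigenvalue. For $r\geq20$ they span a space of dimension at least two.

- *The case $j=r$ in type $C$.* Take $M=[22]\subset S^2\mathfrak h$, so that $w_0=1$ on $M_0$. Write $U=E\oplus E^*$ and $L=GL_i\times GL_{r-i}\subset GL(E)$. Then $(22)=M\oplus\Lambda^2U$ contains $\mathrm{End}(S^2E)\oplus\mathrm{End}(\Lambda^2E)$. For $r\geq3$ this gives $\dim M^L\ge3+2-2=3$. The equation $e_i^2v=0$ is one linear condition, because $2\alpha_i$ is an extremal weight. So $M$ is repeated with eigenvalue $+1$.

In $E_6$, every pair except $\{1,6\}$ lies in a Levi subgroup of type $D_5$, and Lemma 2.2 applies. For $\{1,6\}$, take $M=V_H(\omega_1+\omega_6)$. The Levi subgroup $L$ of type $D_4$ has six distinct constituents on the $27$-dimensional module, and $27\otimes27^*=M\oplus\mathfrak h\oplus\mathbb C$. Hence $M$ occurs $\dim M^L=6-2-1=3$ times in $W\otimes W$.

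This completes Step 2. With Lemma 2.1(c) it proves (i), and it proves (ii) when the support has size at least two. By (S2), it remains to treat $\delta=c\omega_t$ with $t$ not special.

*Step 3: $c\ge8$.* By (S2), $V_H(2\omega_t)^{\otimes2}$ has independent highest vectors $f,g$ of equal weight, each symmetric or skew. Then $f^2,g^2$ give a repetition in $S^2V_H(4\omega_t)$. Now apply Lemma 2.1(c).

*Step 4: $r\ge20$.* The case $c=1$ follows from (S2) and Step 1. By Lemma 2.1(c), it suffices to treat $c=2$.

Let $t=2$, so that $W=[22]$. By (T), each square is a sum of one square of $(\mu)$ for each $\mu\subset(2,2)$, of the same kind when $|\mu|$ is even. The product $(22)\otimes(22)$ is MF, and so are
$$S^2(21)=(42)+(321)+(3111)+(222),\qquad\Lambda^2(21)=(411)+(33)+(321)+(2211).\tag{4}$$
In degree four, $S^2(2)+S^2(11)$ contains $(22)$ twice, while $\Lambda^2(2)+\Lambda^2(11)=(31)+(211)$. This gives Theorem C(2c).

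Let $t\ge3$. Write $U=E\oplus E^*\oplus U_0$ with $\dim E=t$, and let $L$ be the corresponding Levi subgroup. Let $Y$ be a space of dimension $4$ if $H$ is orthogonal, and of dimension $3$ if $H$ is symplectic. The variety of linear maps $x:Y\to U$ with isotropic image has coordinate ring $\bigoplus_\mu S_\mu Y\otimes[\mu]$.

Pairing the $E$- and $E^*$-components of $x$ gives an $L$-invariant bilinear form $B$ on $Y$. Every $B$ with $\mathrm{rk}\,B\le t$ and $\mathrm{rk}(B\pm B^T)\le\dim U_0$ occurs, the upper sign being the orthogonal case. This set is either the whole space or an irreducible quartic hypersurface. So polynomials of degree at most three in $B$ inject into the coordinate ring.

The element $w_0$ acts by $B\mapsto\pm B^T$. We find two $L$-invariants in each of the following modules:

- in $[22]$, with eigenvalue $+1$, from $S^2(S^2Y)$ and $S^2(\Lambda^2Y)$;
- for orthogonal $H$, in $[2211]$, with eigenvalue $-1$, from $S^3(\Lambda^2Y)$ and $S^2(S^2Y)\otimes\Lambda^2Y$;
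- for symplectic $H$, in $[222]$, with eigenvalue $-1$, from $S^3(S^2Y)$ and $S^2Y\otimes S^2(\Lambda^2Y)$.

None of these modules has the weight $3\alpha_t$. By (3), neither square is MF. ∎

The trivial module occurs at most once in $W\otimes W$ or $W\otimes W^*$. So Proposition 5.1 settles all the $G$-modules of the form in Theorem C(2).

## 6. The middle modules

Call the spin and half-spin modules of $Spin(W)$ *middle modules*. For $Sp(W)$ with $\dim W=2\ell$, give the same name to $V(\lambda_{\ell-e})$ for $e=0,1,2$. These are the fundamental modules that Lemma 2.4 does not reach.

**Lemma 6.1.** *No middle module is MF in any of the following cases.*

*(a) $H$ has type $B$, $C$ or $D$, $r\ge20$, and $W\ne U$.*

*(b) $H$ is not of type $A$, and some $d_t\ge8$.*

*(c) The support of $\delta$ has size at least three.*

*Proof.* Let $\tau$ be a regular cocharacter of $H$, and let $W_0\subset W$ be its fixed space. Up to a character, the top $\tau$-weight space of a middle module is the corresponding middle module for $W_0$. By Lemma 2.2, it suffices to find a repeated $T_H$-weight there. Either of the following conditions provides one.

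**(I)** *The zero weight of $W$ has multiplicity at least four.* Then $W$ is orthogonal. For generic $\tau$, the torus $T_H$ acts trivially on $W_0$, whose spin modules have dimension at least two.

**(II)** *For some $s\geq1$, an isotropic subspace has a basis of weight vectors with weights $\nu_1,\dots,\nu_{2s+2}$, where $\nu_1+\dots+\nu_{2s}=0$ and the span of all the $\nu_a$ contains no root.* Choose a regular $\tau$ orthogonal to all $\nu_a$, and extend these vectors to a hyperbolic weight basis of $W_0$. An extremal weight of the middle module is a signed sum over all but $e$ of the hyperbolic pairs, or half a signed sum over all of them. For half-spin modules there is a parity condition on the signs. Choose such a weight with plus signs at $\nu_1,\dots,\nu_{2s}$. Reversing these signs gives a second vector of the same $T_H$-weight.

(a) If $\delta=2\omega_1$ or $\omega_2$, then (I) holds.

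If $\delta$ is otherwise integral, then for $p=3$ or $p=4$ all signed sums of $p$ distinct $\varepsilon_a$ are weights of $W$. Take the graph $K_4$, with a perfect matching doubled if $p=4$. Orient its edges and label them by distinct $\varepsilon_a$. Let $\nu_1,\dots,\nu_4$ be the signed incidence vectors of the vertices. Their sum is zero, and every nonzero linear combination of them has at least three nonzero coordinates. Choose $\nu_5,\nu_6$ on disjoint sets of new coordinates. This uses at most $16$ coordinates and gives (II).

If $\delta$ is half-integral, take a weight with all coordinates $\pm\frac12$, and split the coordinates into groups of sizes $4,4,4,r-12$. Multiplying the groups by the signs
$$({+}{+}{+}{+}),\ ({-}{-}{+}{+}),\ ({-}{+}{-}{-}),\ ({+}{-}{-}{-}),\ ({+}{+}{-}{+}),\ ({-}{-}{-}{+})$$
gives weights of the self-dual module $W$ that satisfy (II).

For (b) and (c), regard $B_2$ as $C_2$. We claim that it suffices to find a weight $\nu$ of multiplicity at least four, other than $\pm\varepsilon_a$ in type $C$. Recall that multiplicities do not decrease when we pass to a lower dominant weight. If $\nu$ is in the root lattice, we therefore have (I). If $\nu$ is not proportional to a root, we have (II) with the weights $\nu,-\nu,\nu,\nu$. Otherwise $H$ has type $C$ and $\nu$ is conjugate to $c\varepsilon_1$ with $c\ge3$ odd. We then replace $\nu$ by $2\varepsilon_1+\varepsilon_2$.

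(b) Outside type $A$, $V_H(2\omega_t)$ has a dominant weight $\mu$ with two independent vectors $f,g$ [Ho, Theorem 4.6.3]. The products $f^3,f^2g,fg^2,g^3$ show that we may take $\nu=3\mu+\delta-6\omega_t$.

(c) Let $I$ be the smallest connected subdiagram containing three given nodes of the support, and put $\nu=\delta-\sum_{t\in I}\alpha_t$. Its multiplicity is the number of orientations of the tree $I$ whose sources all lie in the support, which is at least four. In type $C$, this $\nu$ has at least two nonzero coordinates. ∎

**Proof of Theorem D.** Suppose the support of $\delta$ has size at least three. By Proposition 5.1(i), or by (L) in type $A$, neither square is MF. By Lemma 2.3(b), $W\otimes W^*$ is not MF either. Lemmas 2.4 and 6.1 then exclude every fundamental module other than $W,W^*$. For $Spin(W)$ we apply Lemma 2.4 to $SL(W)$, since the non-spin fundamental modules are exterior powers. Lemma 2.1(a) finishes the proof. ∎

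## 7. Proof of Theorem C

The case $W=U$ is Theorem B, so assume $W\ne U$. Write $\lambda=(\alpha;\beta)$ when $V(\lambda)$ is the traceless part of $S_\alpha W\otimes S_\beta W^*$. Here $\beta=0$ unless $G=SL(W)$.

### 7.1. The case $\delta\ne2\omega_1,\omega_2$

Suppose some MF module is not trivial, $W$, $W^*$, or of the form treated in §5. By Lemmas 6.1, 2.4 and 2.1(a), we may assume up to duality that $\lambda$ is one of
$$(3;0),\quad(21;0),\quad(111;0),\quad(22;0),\quad(2;1),\quad(11;1),\quad(11;11).$$
The last two of those lemmas also show that a square of $W$ is MF. In each case $S_\alpha\otimes S_\beta$ contains $S_\gamma$ for some $\gamma$ in
$$\Gamma=\{(3),(21),(111),(22)\}.$$

Let $L$ be a proper standard Levi subgroup whose diagram is stable under $-w_0$, and on which $-w_0$ induces its own opposition involution. Put $W_1=V_L(\delta)$ and assume $\dim W_1\ge3$. By Lemma 2.2,
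$$S_\alpha W_1\otimes S_\beta W_1^*\ \text{ is MF for }[L,L].\tag{5}$$
By Lemma 2.3(b), some $S_\gamma W_1$ with $\gamma\in\Gamma$ is then MF.

Suppose $d_t\ge8$. Choose $L$ containing the node $t$, of type $A_1$ if $-w_0$ fixes $t$, and otherwise of type $A_3$ in $D_r$ or $A_5$ in $E_6$. Then (5) contradicts (L).

So $r\ge20$. By Proposition 5.1, $W$ is $[c]$ with $c\ge3$, or $[1^p]$ with $p\ge3$, or $[22]$, or $V_H(c\omega_r)$ up to a graph automorphism. We need two claims about groups of types $B,C,D$.

**Claim 1.** *Let $W=[\delta]$ with $\delta=(3)$, $(111)$ or $(22)$, and let $r>4|\delta|$. For each $\gamma\in\Gamma$, the module $S_\gamma W$ has a repeated constituent $[\mu]$ with $|\mu|>(|\gamma|-2)|\delta|$.*

*Proof.* For $\gamma=(22)$, use the empty pattern in (T), together with (P). For $|\gamma|=3$, we find a multiplicity space in $W^{\otimes3}$ that contains two copies of the regular representation of $S_3$.

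For $\delta=(3)$, there are two kinds of pattern with two contractions. They leave $(1)\otimes(1)\otimes(3)$ and $(2)\otimes(2)\otimes(1)$. In each, the stabilizer $S_2$ exchanges the first two factors up to sign, and $(41)$ occurs in both eigenspaces. Inducing to $S_3$ gives two regular representations. For $\delta=(111)$, transpose all partitions.

For $\delta=(22)$, one contraction leaves $(21)\otimes(21)\otimes(22)$. By (4), both eigenspaces of $S_2$ contain $(321)\otimes(22)$, and this contains $(4321)$ twice. ∎

**Claim 2.** *Let $r\ge18$, and let $W$ be a spin or half-spin module, or $[1^q]$ with $9\le q\le r$. Then no $S_\gamma W$ with $\gamma\in\Gamma$ is MF.*

*Proof.* First consider three modules: $\Lambda^q\mathbb C^m$ for $SL_m$ with $9\le q\le m-9$; $[1^q]$ for $Sp_{2q}$ with $q\geq9$; and a half-spin module of $D_m$ with $m\ge18$. They are realized as the span of all minors of a $q\times(m-q)$ matrix, all minors of a symmetric $q\times q$ matrix, and all sub-Pfaffians of a skew $m\times m$ matrix. The unipotent radical of a parabolic subgroup acts by translation of the matrix.

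For $j\le9$, let $f_j$ be a corner minor or Pfaffian of degree $j$ that is a highest vector for the Levi factor. Put $k=|\gamma|$. If $t_1+\dots+t_k=0$, the function
$$f_j(t_1x_1+\dots+t_kx_k)$$
lies in the $k$-th tensor power of the module, by Laplace expansion. It is translation invariant, so it is a highest vector, and its weight is independent of $t$.

Restrict to $x_a=s_ax_0$, where $f_j(x_0)=1$. The function becomes $(\sum t_as_a)^j$. So this multiplicity space contains $S^j(\mathbb C^{k-1})$, where $\mathbb C^{k-1}$ is the reflection representation of $S_k$. The representations $(3)$, $(21)$, $(111)$, $(22)$ occur twice in it for $j=6,4,9,4$ respectively.

The orthogonal cases follow by restriction from $SL(U)$, or from $D_{r+1}$ to $B_r$. In the symplectic case, the multiplicity of $[\mu]$ in $S_\gamma[1^q]$ cannot decrease from $Sp_{2q}$ to $Sp_{2r}$. Indeed, every invariant linear form on $[\mu]\otimes[1^q]^{\otimes k}$ is a combination of complete contractions, and so extends to the larger space. ∎

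We now conclude. If $W=[c]$, $[111]$ or $[22]$, then Claim 1 and Lemma 2.1(c) give a repeated constituent of $S_\alpha W\otimes S_\beta W^*$ that is too large to occur in $W^{\otimes(|\gamma|-2)}$. It is therefore repeated in the traceless part $V(\lambda)$.

If $W=[1^p]$ with $4\le p\le10$, delete the first $p-3$ nodes. Then $W_1=[111]$ in rank at least $13$, and Claim 1 contradicts (5).

In the remaining cases, delete the first two nodes. Claim 2 and Lemma 2.1(c) contradict (5).

### 7.2. The case $\delta=2\omega_1$ or $\omega_2$

Here $r\ge20$, and $W$ is the space of skew-adjoint operators, or of traceless self-adjoint operators, on $U$. In particular $W$ is orthogonal. We treat orthogonal $H$; for symplectic $H$, transpose all $H$-partitions.

Put $s=(2)$ and $e=(11)$. Let $w\in\{s,e\}$ be the symmetry type of $W$, and let $\bar w$ be the other type. A dot denotes a tensor product of $GL(U)$-modules.

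First let $G=Spin(W)$. A pattern in (T) is a union of paths and cycles. A path is a product $X_1\cdots X_t$ and leaves $U\otimes U=s+e$. A cycle is the trace of such a product. Passing to the $G$-traceless part omits the patterns that contain a cycle of length two.

For $\Lambda^kW$, all factors equal one matrix $X$ with anticommuting entries. Then $X,X^2,X^3,X^4$ have types $w,e,\bar w,s$. The only nonzero trace of degree at most four is $\mathrm{tr}\,X^3$, when $w=e$. For $V(k\lambda_1)$ the entries commute, the types are $w,s,w,s$, and $\mathrm{tr}\,X^3\ne0$ only when $w=s$. This gives
$$\begin{aligned}
\Lambda^3W&=\Lambda^3w+w\cdot e+\bar w\ \ \{+1\},\\
\Lambda^4W&=\Lambda^4w+\Lambda^2w\cdot e+(S^2e+s\cdot e)+s\ \ \{+e\},\\
V(3\lambda_1)&=S^3w+w\cdot s+w\ \ \{+1\},
\end{aligned}$$
where the terms in braces are present when $\mathrm{tr}\,X^3\ne0$.

The modules $S^kw$ and $\Lambda^kw$ are MF [Ho], and $\Lambda^2w$ is irreducible. Also $S^2e+s\cdot e=(22)+(1111)+(31)+(211)$. By Pieri's rule, all three displayed modules are MF.

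The following modules are not MF.

- In $\Lambda^5W$, both $w\cdot S^2e$ and $\Lambda^2w\cdot\bar w$ contain $(321)$.
- In $V(4\lambda_1)$, both $S^2s$ and $w\cdot w$ contain $(22)$.
- In $V(\lambda_1+\lambda_2)$, one contraction contributes $(s+e)\cdot w$, which repeats $(31)$ or $(211)$.
- In $V(2\lambda_2)$, the path through four factors contributes $s$ twice, since $(14)(23)$ acts trivially on the $S_4$-module $(22)$.
- Every other $\lambda_i+\lambda_j$ with $i\le j$ and $2\le j\le4$ corresponds to an $S_{i+j}$-module of dimension at least three. The path through all factors contributes that many modules, each equal to $s$ or $e$.

Lemmas 2.4, 6.1 and 2.1(a) now leave exactly the weights $\lambda_1,\dots,\lambda_4,2\lambda_1,3\lambda_1$.

Finally, let $G=SL(W)$ and let $V(\alpha;\beta)$ be MF. By Lemmas 2.1(a) and 2.4, $\alpha$ and $\beta$ have at most four rows. The restriction to $SO(W)$ contains $V(\alpha+\beta)$, so $\alpha+\beta$ is one of the weights just listed. Up to duality, only $(3;0)$ and $(2;1)$ remain to be excluded. The first restricts to $V(3\lambda_1)\oplus W$, which contains $W$ twice as an $H$-module. The second contains $V(\lambda_1+\lambda_2)$. This proves Theorem C. ∎

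## References

[AP1] R. Avdeev, A. Petukhov, *Spherical actions on flag varieties*, Sb. Math. 205 (2014); arXiv:1401.1777.

[AP2] R. Avdeev, A. Petukhov, *Spherical actions on isotropic flag varieties and related branching rules*, Transform. Groups 26 (2021); arXiv:1812.00936.

[BBP] C. Bessenrodt, C. Bowman, R. Paget, *The classification of multiplicity-free plethysms of Schur functions*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2001.08763.

[Br] M. Brion, *Stable properties of plethysm: on two conjectures of Foulkes*, Manuscripta Math. 80 (1993).

[CZ] R. Coquereaux, J.-B. Zuber, *On sums of tensor and fusion multiplicities*, J. Phys. A 44 (2011).

[HNOO] X. He, K. Nishiyama, H. Ochiai, Y. Oshima, *On orbits in double flag varieties for symmetric pairs*, Transform. Groups 18 (2013).

[Ho] R. Howe, *Perspectives on invariant theory*, The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995).

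[Ka] W. M. Kantor, *On incidence matrices of finite projective and affine spaces*, Math. Z. 124 (1972).

[Ko] B. Kostant, *Powers of the Euler product and commutative subalgebras of a complex simple Lie algebra*, Invent. Math. 158 (2004); arXiv:math/0309232.

[Kob] T. Kobayashi, *Geometry of multiplicity-free representations of GL(n), visible actions on flag varieties, and triunity*, Acta Appl. Math. 81 (2004).

[Kr] M. Krämer, *Multiplicity free subgroups of compact connected Lie groups*, Arch. Math. 27 (1976).

[KT] A. Knutson, T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999).

[Li] P. Littelmann, *On spherical double cones*, J. Algebra 166 (1994).

[LST0] M. W. Liebeck, G. M. Seitz, D. M. Testerman, *Distinguished unipotent elements and multiplicity-free subgroups of simple algebraic groups*, Pacific J. Math. 279 (2015).

[LST1] M. W. Liebeck, G. M. Seitz, D. M. Testerman, *Multiplicity-free representations of algebraic groups*, Mem. Amer. Math. Soc.; arXiv:2101.04476.

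[LST2] M. W. Liebeck, G. M. Seitz, D. M. Testerman, *Multiplicity-free representations of algebraic groups II*, J. Algebra 607 (2022); arXiv:2307.13328.

[MP] W. G. McKay, J. Patera, *Tables of Dimensions, Indices, and Branching Rules for Representations of Simple Lie Algebras*, Dekker, 1981.

[PRV] K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, *Representations of complex semi-simple Lie groups and Lie algebras*, Ann. of Math. 85 (1967).

[St] J. R. Stembridge, *Multiplicity-free products and restrictions of Weyl characters*, Represent. Theory 7 (2003), 404–439.

[VK] E. B. Vinberg, B. N. Kimelfeld, *Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups*, Funct. Anal. Appl. 12 (1978).
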